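\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\fr}{fr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{ccc P-sets in models without P-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gleason space of the Cantor set may embed in $\omega^*$ as a P-set while there are no P-measures. So a measure whose null sets form a P-ideal need not yield a P-measure, and a separable P-set need not yield a P-point. This follows from a structure theorem. Given a $\sigma$-linked or Suslin algebra, we build a model in which the Stone space of its completion is a P-set and every ccc P-set is, piecewise, an $\omega^\omega$-bounding extension of this one. We also obtain a model with a P-measure but no separable P-set, and a model with a P-point in which the algebra of every ccc P-set is a Maharam algebra.
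\end{abstract}

\maketitle

\section*{Introduction}

A nonempty closed set $K\subseteq\omega^*$ is a \emph{P-set} if it lies in the interior of every $G_\delta$ set containing it. One-point P-sets are the P-points. The support of a P-measure, i.e.\ of a measure on $\omega$ with the additive property, is a P-set satisfying the countable chain condition (ccc).

Under $\mathsf{CH}$ all these objects abound, but none of them is provided by $\mathsf{ZFC}$. Shelah \cite{pif} found a model without P-points, Mekler \cite{mekler} one without P-measures, and Frankiewicz, Shelah and Zbierski \cite{fsz} one without ccc P-sets. Whether the first two conclusions really differ was unknown until Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski \cite{bcm} constructed a model with a P-measure and no P-point. This leaves the next step.

\begin{prob}\label{p1}
If there is a ccc P-set, must there be a P-measure? What if the P-set is separable?
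\end{prob}

Mekler also considered measures whose null sets form a P-ideal. They are called \emph{P$_0$-measures} in \cite{bmms}, and they sit between P-measures and ccc P-sets. More generally, say that a Boolean algebra is a \emph{P-algebra} if it is the algebra of clopen subsets of a ccc P-set. Such algebras are complete, and under $\mathsf{CH}$ every complete ccc algebra of size at most $\mathfrak c$ is one of them. Hart and van Mill \cite[Question 17]{hvm} ask what can be said about P-sets without $\mathsf{CH}$. For ccc P-sets we read their question as follows.

\begin{prob}\label{p2}
Suppose that $\A$ is a P-algebra. Which other P-algebras have to exist?
\end{prob}

Our main result says that, consistently, nothing exists beyond the $\omega^\omega$-bounding extensions of $\A$. Let $E$ be the set of ordinals below $\omega_2$ of cofinality $\omega_1$.

\begin{thm}\label{main}
Assume $\mathsf{CH}$ and $\diamondsuit(E)$. Let $\A$ be a complete Boolean algebra of size at most $\mathfrak c$ which is either $\sigma$-linked or the regular open algebra of a Suslin tree. There is a proper, $\omega^\omega$-bounding, cardinal preserving extension in which the following hold.
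\begin{enumerate}
\item The completion $\bar\A$ of $\A$ is a P-algebra.
\item Forcing with any P-algebra adds an $\bar\A$-generic filter $H$, and every function in $\omega^\omega$ that it adds is bounded by a function from the extension by $H$.
\item If $\A=\{0,1\}$, then every P-algebra is a Maharam algebra.
\end{enumerate}
\end{thm}

The bounding extension in (2) cannot be dispensed with, because in $\mathsf{ZFC}$ a P-point gives an atomless P-measure \cite{mekler}.

Varying $\A$, we answer both parts of Problem \ref{p1} in the negative. In fact we determine all the implications between any two of the following statements:
\begin{itemize}
\item[(P)] there is a P-point;
\item[(M)] there is a P-measure;
\item[(G)] the Gleason space of the Cantor set embeds in $\omega^*$ as a P-set;
\item[(S)] there is a separable P-set;
\item[(M$_0$)] there is a P$_0$-measure;
\item[(C)] there is a ccc P-set.
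\end{itemize}

\begin{thm}\label{diagram}
If $\mathsf{ZFC}$ is consistent, then the only implications between two of these statements provable in $\mathsf{ZFC}$ are
\[
\mathrm{(P)}\Rightarrow\mathrm{(M)}\Rightarrow\mathrm{(M_0)}\Rightarrow\mathrm{(C)},\qquad
\mathrm{(P)}\Rightarrow\mathrm{(S)}\Rightarrow\mathrm{(M_0)},\qquad
\mathrm{(G)}\Rightarrow\mathrm{(S)}
\]
and their compositions.
\end{thm}

The failure of (M)$\Rightarrow$(S) strengthens the main theorem of \cite{bcm}.

Here is the plan of the proof. We start with a selective filter $\F$ whose quotient algebra is $\A$, and we destroy other P-filters while preserving $\F$. This scheme is that of Shelah's models with a unique selective ultrafilter and a unique P-point \cite[VI.5 and XVIII.4]{pif}. For filters not nearly coherent with $\F$ we follow the exposition in \cite{bcm}, which rests on a game of Eisworth \cite{eis}. Our forcing is Shelah's tree forcing with a growing alphabet, and the use of almost disjoint generic sets against ccc filters comes from \cite{fsz}. Selective filters with a Cohen algebra as quotient were first preserved in Shelah's model of $\mathfrak i<\mathfrak u$ \cite{iu}, see also \cite{cfg}. Our limit step adapts the argument of Blass and Shelah \cite{bs} for P-points.

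The main new point concerns the filters lying above $\F$. Some of them cannot be destroyed, and we isolate a property, \emph{separation}, which decides the matter. A separated ccc P-filter is, on a positive set, a bounding extension of its image (Theorem \ref{sep}). A filter which is not separated can be destroyed without harming $\F$, thanks to the determinacy of a finite game (Lemma \ref{key}).

We do not know if ``Maharam algebra'' in Theorem \ref{main}(3) can be improved to ``measure algebra''. Our method also does not settle the existence of non-meager P-filters. We return to both questions at the end.

\tableofcontents

\section{P-points, P-measures and P-sets}

All filters are proper filters on $\omega$ containing the cofinite sets. A set is \emph{$\G$-null} if its complement is in the filter $\G$, and \emph{$\G$-positive} otherwise. For a positive $B$, the \emph{restriction} $\G|B$ is the filter generated by $\G\cup\{B\}$. We write $\A_\G$ for $\mathcal P(\omega)$ modulo the null sets, and $[X]$ for the class of $X$. The filter is \emph{ccc} if $\A_\G$ is. It is a \emph{P-filter} if for every countable subfamily some member of $\G$ is almost contained in each set of that subfamily.

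By Stone duality, P-sets correspond to P-filters, and P-algebras are the algebras $\A_\G$ for ccc P-filters $\G$. The P-set is separable exactly when $\A_\G$ is $\sigma$-centered.

A \emph{measure} is a finitely additive probability measure on $\mathcal P(\omega)$ vanishing on finite sets. The sets of measure $1$ form a ccc filter $\F_\mu$, and $\mu$ is a P$_0$-measure if $\F_\mu$ is a P-filter. It is a \emph{P-measure} if every decreasing sequence $(X_k)$ has a pseudointersection of measure $\lim_k\mu(X_k)$. In that case $\mu$ is $\sigma$-additive on $\A_{\F_\mu}$, so this is a measure algebra. A \emph{Maharam algebra} is a complete algebra with a strictly positive continuous submeasure. From now on, ``bounding'' means $\omega^\omega$-bounding.

An \emph{interval map} is a nondecreasing surjection $\pi\colon\omega\to\omega$; its fibres are finite intervals. Put $\pi(\G)=\{X:\pi^{-1}[X]\in\G\}$. Filters $\F$ and $\G$ are \emph{nearly coherent} if for some interval map $\pi$ we have $\pi[Z]\cap\pi[Y]\neq\emptyset$ whenever $Z\in\F$ and $Y\in\G$.

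\begin{lem}\label{basic}
Let $\G$ be a ccc P-filter.
\begin{enumerate}
\item The algebra $\A_\G$ is complete.
\item Every P-filter extending $\G$ is a restriction of $\G$.
\item If $\pi$ is an interval map, then $\pi(\G)$ is a ccc P-filter, and $[X]\mapsto[\pi^{-1}[X]]$ embeds $\A_{\pi(\G)}$ in $\A_\G$ as a complete subalgebra.
\item If a ccc P-filter $\F$ is nearly coherent with $\G$, then $\pi(\G|B)=\pi(\F)|D$ for some interval map $\pi$ and positive sets $B$, $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $\mathcal X\subseteq\A_\G$, take a maximal antichain consisting of elements $[X_k]$ lying below members of $\mathcal X$ and elements $[Y_j]$ disjoint from all of them. After removing one null set, all the sets $X_k\cap Y_j$ are finite. Choose $X$ almost containing every $X_k$ and almost disjoint from every $Y_j$. Then $[X]=\bigvee\mathcal X$.

(2) Let $\HH\supseteq\G$ be a P-filter. Take an antichain in $\A_\G$ maximal among those consisting of $\HH$-null sets. It is countable, so some $\HH$-null set $C$ almost contains its members. By maximality $\HH=\G|(\omega\setminus C)$.

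(3) If $Y\subseteq^*\pi^{-1}[X]$, then $\pi[Y]\subseteq^*X$, so $\pi(\G)$ is a P-filter. The map is an embedding, so $\pi(\G)$ is ccc. Suppose that $Y$ is positive and $Y\cap\pi^{-1}[X_k]$ is null for every $k$. Removing a null set from $Y$, we make these intersections finite. Then $\pi[Y]$ is $\pi(\G)$-positive and almost disjoint from every $X_k$. Hence maximal antichains remain maximal.

(4) For a suitable $\pi$ the union $\pi(\F)\cup\pi(\G)$ generates a P-filter. By (2) and (3) it equals both $\pi(\G)|C$ and $\pi(\F)|D$ for some $C$ and $D$. Put $B=\pi^{-1}[C]$.
\end{proof}

\section{Separated filters}

Let $\pi$ be an interval map with fibres $I_n$. A \emph{pattern} is a sequence $\Sc=(\Sc_n)$ in which $\Sc_n\subseteq\mathcal P(I_n)$ is closed under taking subsets. For $X\subseteq\omega$ put
\[ \Sc(X)=\{n: X\cap I_n\in\Sc_n\}. \]
The larger $X$ is, the smaller $\Sc(X)$ is.

\begin{df}
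A filter $\G$ is \emph{separated along $\pi$} if there is a pattern $\Sc$ such that $\Sc(W)\in\pi(\G)$ for every $\G$-null $W$, while $\Sc(Y)\notin\pi(\G)$ for every $Y\in\G$.
\end{df}

\begin{exa}
Let $\U$ be an ultrafilter and $\mu(X)=\lim_{n\to\U}|X\cap I_n|/|I_n|$. Then $\F_\mu$ is separated along $\pi$: let $\Sc_n$ consist of the sets of size at most $|I_n|/2$.
\end{exa}

The next theorem says that every separated ccc P-filter resembles this example. We will use the decomposition theorem of Balcar, Jech and Paz\'ak \cite{bjp} in the following form. \emph{If no nonzero element of a complete ccc algebra has a Maharam algebra below it, then every nonempty open set in the sequential topology is dense.} The closed sets of this topology are the sets closed under limits of order convergent sequences.

\begin{thm}\label{sep}
Let $\G$ be a ccc P-filter separated along $\pi$, and let $\HH=\pi(\G)$. Then some nonzero element of $\A_\G$ forces that every function in $\omega^\omega$ is bounded by a function from the extension by $\A_\HH$. If $\HH$ is an ultrafilter, then some nonzero element of $\A_\G$ has a Maharam algebra below it.
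\end{thm}

\begin{proof}
Fix a pattern $\Sc$ as in the definition. For $x=[X]\in\A_\G$ put
\[ \sigma(x)=\bigwedge\{[\Sc(X\cup W)]: W\text{ is $\G$-null}\}\in\A_\HH. \]
Since $\HH$ is ccc and $\G$ is a P-filter, the infimum is attained at some $W$, and then at every null set almost containing $W$. The map $\sigma$ is well defined and order reversing, and $\sigma(0)=1$. It is also local:
\begin{equation}\label{local}
\text{if $a\in\A_\HH$ and $x\wedge a=y\wedge a$, then $\sigma(x)\wedge a=\sigma(y)\wedge a$.}
\end{equation}
Define
\[ \mathcal O=\{x:\sigma(x)=1\},\qquad \mathcal C=\{[X]:\Sc(X)\in\HH\}. \]
Both sets are closed downwards, $0\in\mathcal O\subseteq\mathcal C$ and $1\notin\mathcal C$.
\medskip

\textbf{Claim 1.} If $(u_j)$ decreases to $0$ in $\A_\G$, then $\bigvee_j\sigma(x\vee u_j)=\sigma(x)$.
\medskip

Let $x=[X]$ and $u_j=[U_j]$, where $U_0\supseteq U_1\supseteq\cdots$. Choose one null set $W$ at which all the infima $\sigma(x\vee u_j)$ are attained. Suppose that $0\neq[C]\le\sigma(x)$ and that $[C]$ is disjoint from every $\sigma(x\vee u_j)$. As $\HH$ is a P-filter, we may assume that each set $C\cap\Sc(X\cup U_j\cup W)$ is finite. So if $j(n)\to\infty$ slowly enough, then $n\notin\Sc(X\cup U_{j(n)}\cup W)$ for almost all $n\in C$.

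The set $U=\bigcup_n(U_{j(n)}\cap I_n)$ is almost contained in every $U_j$, hence it is null. But $C\cap\Sc(X\cup U\cup W)$ is finite, which contradicts $[C]\le\sigma(x)$.
\medskip

\textbf{Claim 2.} The set $\mathcal C$ is closed under suprema of increasing sequences.
\medskip

Let $([X_k])$ be increasing, with $\Sc(X_k)\in\HH$. Removing one null set from all the $X_k$, we may assume that $X_k\subseteq^*X_{k+1}$. Take $Z\in\HH$ almost contained in every $\Sc(X_k)$. If $k(n)\to\infty$ slowly enough, then $X=\bigcup_n(X_{k(n)}\cap I_n)$ almost contains every $X_k$, and $Z\subseteq^*\Sc(X)$. Thus $\bigvee_k[X_k]\le[X]\in\mathcal C$, and the claim follows.
\medskip

Suppose that the first assertion fails. Then there is an $\A_\G$-name $\dot f$ which is forced not to be bounded by any function from the extension by $\A_\HH$. We define an increasing sequence $(x_k)$ in $\mathcal O$, starting with $x_0=0$.

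Given $x_k$, let $u_j=\llbracket\dot f(k)>j\rrbracket$. By Claim 1 the elements $a_j=\sigma(x_k\vee u_j)$ increase to $1$. Let $\dot g(k)$ be the $\A_\HH$-name for the least $j$ such that $a_j$ is in the generic filter, and put
\[ x_{k+1}=x_k\vee\llbracket\dot f(k)>\dot g(k)\rrbracket. \]
Below $\llbracket\dot g(k)=j\rrbracket$ this element agrees with $x_k\vee u_j$. Hence $x_{k+1}\in\mathcal O$ by \eqref{local}. By the choice of $\dot f$ we have $\bigvee_kx_k=1$, and Claim 2 gives $1\in\mathcal C$, a contradiction.

Now let $\HH$ be an ultrafilter, so that $\sigma$ is two-valued, and let $(y_k)$ order converge to $x$. If $x\in\mathcal O$, then Claim 1 applied to $u_j=\bigvee_{k\ge j}(y_k\setminus x)$ shows that almost all $y_k$ are in $\mathcal O$. If all $y_k$ are in $\mathcal C$, then so is $x=\bigvee_j\bigwedge_{k\ge j}y_k$, by Claim 2. Thus $\mathcal O$ is open and $\mathcal C$ is closed. In particular $\mathcal O$ is not dense, and the decomposition theorem finishes the proof.
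\end{proof}

\section{Selective filters}

For $f\in\omega^\omega$, call $Z\subseteq\omega$ \emph{$f$-sparse} if $v\ge f(u+1)$ whenever $u<v$ are in $Z$. A filter is \emph{selective} if it is a P-filter containing an $f$-sparse set for every $f$. For ultrafilters this is the usual notion.

Let $\F$ be selective. Every interval map $\pi$ is one-to-one on a member of $\F$. So $\pi(\F)$ is a selective filter isomorphic to $\F$, and $\A_{\pi(\F)}\cong\A_\F$. In a proper bounding extension $\F$ generates a selective filter.

The following construction goes back to Kunen \cite{kunen}.

\begin{prop}\label{exists}
Assume $\mathsf{CH}$. For every complete Boolean algebra $\A$ of size at most $\mathfrak c$ there is a selective filter $\F$ with $\A_\F\cong\A$.
\end{prop}

\begin{proof}
Let $\mathcal B\subseteq\mathcal P(\omega)$ be a countable algebra containing the finite sets, and let $\varphi\colon\mathcal B\to\A$ be a homomorphism vanishing on them. By Sikorski's criterion, $\varphi$ has an extension with $\varphi(X)=c$ provided that $\varphi(B)\le c$ for all $B\in\mathcal B$ contained in $X$, and $\varphi(B)\wedge c=0$ for all $B\in\mathcal B$ disjoint from $X$. This allows three kinds of steps.

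First, we can add any $X$ to the domain, since $\A$ is complete. Second, we can add any $c$ to the range, using a set $X$ which splits every infinite member of $\mathcal B$. Third, given $f$, there is an $f$-sparse set $X$ which is almost contained in every $B$ with $\varphi(B)=1$ and meets every $B$ with $\varphi(B)\neq0$. We can extend $\varphi$ so that $\varphi(X)=1$.

In $\omega_1$ steps we treat every set, every $c$ and every $f$. We obtain an epimorphism $\varphi\colon\mathcal P(\omega)\to\A$, and $\F=\varphi^{-1}(1)$ is as required.
\end{proof}

Now we describe the filters to be destroyed.

\begin{df}\label{adm}
Let $\F$ be selective. A P-filter $\G$ is \emph{$\F$-admissible} if one of the following holds.
\begin{itemize}
\item[(I)] $\G$ is not nearly coherent with $\F$.
\item[(II)] For some interval map $\pi$, the filter $\pi(\G)$ is a restriction of $\pi(\F)$, and $\G$ is not separated along $\pi$.
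\end{itemize}
In case (I) we put $\F'=\F$ and $I_n=\emptyset$ for all $n$. In case (II) we fix such a $\pi$, put $\F'=\pi(\F)$, and let $I_n$ be the fibres of $\pi$.
\end{df}

Consider the following game. In round $i$ Adam plays $Z_i\in\F'$ and $Y_i\in\G$. Eve answers in one of two ways:
\begin{itemize}
\item she plays a nonempty finite set $E_i\subseteq Y_i$ lying above the sets she has played before; or
\item she plays a number $n\in Z_i$ larger than the numbers she has played before, and then we put $E_i=Y_i\cap I_n$.
\end{itemize}
Eve wins if the set of her numbers is in $\F'$ and $\bigcup_iE_i\in\G$. In the \emph{one-filter game} for a selective filter, Adam plays only the sets $Z_i$, Eve plays only numbers, and she wins if their set is in the filter.

\begin{lem}\label{game}
If $\G$ is $\F$-admissible, then Adam has no winning strategy in the above game. He has none in the one-filter game either.
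\end{lem}

\begin{proof}
Fix a strategy. There are countably many positions, so we can take $Z\in\F'$ and $Y\in\G$ almost contained in all the corresponding sets which the strategy can play. For each $m$ there are finitely many positions in which all of Eve's moves lie below $m$. Choose an increasing $f$ with $f(m)\ge m$ such that in each of them Adam's next sets contain $Z\setminus f(m)$ and $Y\setminus f(m)$, respectively. We may assume that $Z$ is $f$-sparse and that $Z$ and $Y$ lie above $f(0)$.

In case (II) Eve plays the elements of $Z$ in increasing order. These moves are legal, and $\bigcup_iE_i\supseteq Y\cap\pi^{-1}[Z]\in\G$ because $\min I_n\ge n$. The same play wins the one-filter game.

In case (I) let $t_0=0$, $t_{j+1}=f(t_j)+1$ and $J_j=[t_j,t_{j+1})$. Consider the interval map with fibres $J_{2j}\cup J_{2j+1}$, and the one with fibres $J_0$ and $J_{2j+1}\cup J_{2j+2}$. Neither witnesses near coherence. So we can shrink $Z$ and $Y$, inside their filters, until they never meet equal or adjacent intervals $J_j$. Then $\max(z,y)\ge f(\min(z,y)+1)$ for all $z\in Z$ and $y\in Y$.

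The elements of $Z$ cut $Y$ into finite pieces. Eve plays, in increasing order, the elements of $Z$ and the nonempty pieces. All these moves are legal, and she wins.
\end{proof}

\section{Filters which cannot be extended to ccc P-filters}

In this section $\F$ is selective and $\G$ is $\F$-admissible.

Let $\Sigma_m$ be the set of sequences of length $m$ whose terms are binary strings of length $m$. A \emph{tree} is a nonempty subset of $\bigcup_m\prod_{j<m}\Sigma_j$ which is closed under initial segments and has no maximal nodes. For a node $\sigma$ of a tree $p$, let $p_\sigma$ consist of the nodes of $p$ comparable with $\sigma$.

Say that $m$ is \emph{$k$-free} for $p$ if $k\le m$ and the following holds: for every node $\sigma\in p$ of length $m$ and every sequence $s$ of $k$ binary strings of length $m$, there is $t\in\Sigma_m$ with $t\rest k=s$ and $\sigma^\frown t\in p$. Let $\fr_k(p)$ be the set of such $m$. Note that $\fr_{k+1}(p)\subseteq\fr_k(p)$.

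\begin{df}
The forcing $\Q(\G)$ consists of the trees $p$ such that $\fr_k(p)\in\G$ for all $k$, ordered by inclusion.
\end{df}

If $p$ is a condition, then so is $p_\sigma$. Suppose that $r^\sigma\le p_\sigma$ for $\sigma$ in a nonempty set of nodes of the same length $m$. Then $r=\bigcup_\sigma r^\sigma$ is a condition, since
\begin{equation}\label{union}
\fr_k(r)\supseteq\bigcap_\sigma\fr_k(r^\sigma)\setminus m,
\end{equation}
and the finitely many $r^\sigma$ are predense below $r$.

We will use the following fusion. Let $p^0\ge p^1\ge\cdots$ and $m_0<m_1<\cdots$ be such that $p^i$ and $p^{i+1}$ have the same nodes of length $m_i$. Suppose that
\begin{equation}\label{fusion}
E_i\subseteq\fr_i(p^{i+1})\cap[m_i,m_{i+1})\ \text{ for all $i$,}\qquad\text{and}\qquad\bigcup_iE_i\in\G.
\end{equation}
Then $q=\bigcap_ip^i$ is a condition, because $\fr_k(q)\supseteq\bigcup_{i\ge k}E_i$.

\begin{prop}\label{proper}
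The forcing $\Q(\G)$ is proper and bounding, and it preserves Suslin trees.
\end{prop}

\begin{proof}
Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing the forcing and a condition $p$. Let $D_i$, $i\in\omega$, be dense subsets of $\Q(\G)\cap N$, not necessarily in $N$. We claim that there is $q\le p$ below which some finite subset of each $D_i$ is predense.

Adam starts with $p^0=p$ and $m_0=0$. In round $i$ he has $p^i\in N$ and $m_i$. For every $\sigma\in p^i$ of length $m_i$ he picks $r^\sigma\in D_i$ below $p^i_\sigma$, and he puts $p^{i+1}=\bigcup_\sigma r^\sigma\in N$. He plays $Z_i=\omega$ and $Y_i=\fr_i(p^{i+1})\setminus m_i$. After Eve's answer he chooses $m_{i+1}>m_i$ above $E_i$. By Lemma \ref{game} Eve wins some play against this strategy. That play satisfies \eqref{fusion}, and its fusion is the required $q$. Properness and the bounding property follow.

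Now let $T\in N$ be a Suslin tree, and let $\dot A\in N$ name a maximal antichain of $T$. Put $\delta=N\cap\omega_1$. For a node $t$ of height $\delta$, let $D_t$ be the set of $r\in\Q(\G)\cap N$ which force $s\in\dot A$ for some $s<t$.

This set is dense in $\Q(\G)\cap N$. Indeed, given $r\in N$, the nodes lying above some $s$ which an extension of $r$ forces into $\dot A$ form a dense open subset of $T$ belonging to $N$. As $T$ is Suslin, a predecessor of $t$ is such a node, and elementarity gives a witness in $N$. Applying the claim to the countably many sets $D_t$, we get $q\le p$ forcing that $\dot A$ lies below level $\delta$.
\end{proof}

\begin{thm}\label{kill}
Suppose that $\Q(\G)*\dot{\mathbb R}$ is bounding and preserves $\omega_1$. Then it forces that no ccc P-filter extends $\G$.
\end{thm}

\begin{proof}
Let $g\in\prod_m\Sigma_m$ be the generic branch. For $k\in\omega$ and a ground model $x\in2^\omega$ put
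\[ N^x_k=\{m>k: g(m)(k)=x\rest m\}. \]
Suppose that $\HH\supseteq\G$ is a ccc P-filter in the extension. For a fixed $k$ the sets $N^x_k$ are pairwise almost disjoint, so only countably many are $\HH$-positive. Hence there is a ground model $x$ for which all the $N^x_k$ are null. As $\HH$ is a P-filter, there is $f$ such that $N=\bigcup_k(N^x_k\setminus f(k))$ is null, and we can take $f$ in the ground model. Let $(p,\dot r)$ force all this about particular $x$ and $f$.

Working in the ground model, choose $Y\in\G$ and an increasing sequence $t_k\ge f(k)$ such that $Y\setminus t_k\subseteq\fr_{k+1}(p)$. Let $q$ consist of those $\sigma\in p$ which satisfy
\[ \sigma(m)(k)=x\rest m\qquad\text{whenever } m\in Y\cap[t_k,t_{k+1})\text{ and }m<|\sigma|. \]
Such an $m$ is $(k+1)$-free for $p$, so $q$ is a tree and $m$ is $k$-free for $q$. Thus $\fr_k(q)\supseteq Y\setminus t_k$, and $q$ is a condition. But $(q,\dot r)$ forces $Y\setminus t_0\subseteq N$, although $Y\in\HH$.
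\end{proof}

\section{Preserving a selective filter}

Say that a forcing \emph{preserves} a filter $\F$ if every subset of $\omega$ in the extension either is disjoint from a member of $\F$ or contains an $\F$-positive set from the ground model. Equivalently, $\A_\F$ is dense in the quotient algebra of the filter generated by $\F$. This property passes to two-step iterations, where the second forcing is asked to preserve the generated filter.

\subsection{A single step}

Let $\G$ be $\F$-admissible, with $\F'$ and $I_n$ as in Definition \ref{adm}.

\begin{lem}\label{key}
Suppose that $r\in\Q(\G)$ forces that $\dot X$ contains no $\F'$-positive set from the ground model, and let $k\in\omega$. Then there are $Z\in\F'$ and $Y\in\G$ such that for every $n\in Z$ some $r'\le r$ satisfies
\[ r'\Vdash n\notin\dot X\qquad\text{and}\qquad Y\cap I_n\subseteq\fr_k(r'). \]
\end{lem}

\begin{proof}
The set $\{n:r\Vdash n\in\dot X\}$ is $\F'$-null, which settles case (I).

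In case (II) define a pattern as follows. A set $e\subseteq I_n$ is in $\Sc_n$ if some $r'\le r$ forces $n\notin\dot X$ and satisfies $e\cap\fr_k(r)\subseteq\fr_k(r')$.
\medskip

\textbf{Claim.} If $W$ is $\G$-null, then $\Sc(W)\in\F'$.
\medskip

Put $C=\omega\setminus\Sc(W)$ and $W'=W\cap\fr_k(r)$. For $n\in C$ and a node $\tau\in r$ of length $\min I_n$, consider a finite game in which $\tau$ is extended inside $r$, one level $m\in I_n$ at a time.
\begin{itemize}
\item If $m\notin W'$, then Builder chooses any immediate successor in $r$ of the current node.
\item If $m\in W'$, then Spoiler first names a sequence $s$ of $k$ binary strings of length $m$. Builder then chooses an immediate successor in $r$ whose last term $t$ satisfies $t\rest k=s$. This is possible since $m$ is $k$-free.
\end{itemize}
Builder wins if the final node $\rho$ satisfies $r_\rho\nVdash n\in\dot X$. Spoiler's moves can be read off the nodes, so strategies are functions of the current node and, for Builder, of the last $s$.

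Suppose that Builder has a winning strategy. For every final node $\rho$ of a play following it, choose a condition below $r_\rho$ forcing $n\notin\dot X$. The union $r'$ of these conditions forces $n\notin\dot X$, and every $m\in W'\cap I_n$ is $k$-free for $r'$. So $n\in\Sc(W)$, contrary to $n\in C$.

Finite games are determined. Hence Spoiler has a winning strategy for every $n\in C$ and every $\tau$, and we fix one for each pair. Let $r''$ consist of the nodes of $r$ which agree with these strategies on all the intervals $I_n$, $n\in C$. This is a tree, and at levels outside $W$ its nodes keep all their immediate successors from $r$. Therefore $\fr_j(r'')\supseteq\fr_j(r)\setminus W\in\G$ for every $j$, and $r''$ is a condition. It forces $C\subseteq\dot X$. So $C$ is $\F'$-null, which proves the claim.
\medskip

Write $\pi(\G)=\F'|D$. Since $\G$ is not separated along $\pi$, the claim gives $Y_0\in\G$ with $\Sc(Y_0)\in\F'|D$. Put $Y=Y_0\cap\fr_k(r)\cap\pi^{-1}[D]\in\G$. Then
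\[ \Sc(Y)\supseteq(\Sc(Y_0)\cap D)\cup(\Sc(\emptyset)\setminus D)\in\F', \]
and $Z=\Sc(Y)$ is as required.
\end{proof}

\begin{thm}\label{step}
The forcing $\Q(\G)$ preserves $\F$.
\end{thm}

\begin{proof}
Since $\F'$ is isomorphic to $\F$, it is enough to preserve $\F'$. Let $p$ force that $\dot X$ contains no $\F'$-positive set from the ground model. We look for $q\le p$ forcing that $\dot X$ is disjoint from a member of $\F'$.

Adam starts with $p^0=p$ and $m_0=0$. In round $i$ he applies Lemma \ref{key}, with $k=i$, to $p^i_\sigma$ for every $\sigma\in p^i$ of length $m_i$. He obtains sets $Z^\sigma$ and $Y^\sigma$, and plays
\[ Z_i=\bigcap_\sigma Z^\sigma,\qquad Y_i=\Big(\fr_i(p^i)\cap\bigcap_\sigma Y^\sigma\Big)\setminus m_i. \]
If Eve plays a set, he puts $p^{i+1}=p^i$. If she plays a number $n$, he lets $p^{i+1}$ be the union of the conditions $r'\le p^i_\sigma$ which the lemma provides for $n$. Then $p^{i+1}\Vdash n\notin\dot X$, and $E_i\subseteq\fr_i(p^{i+1})$ by \eqref{union}. In both cases he chooses $m_{i+1}>m_i$ above $E_i$.

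By Lemma \ref{game} Eve wins some play. It satisfies \eqref{fusion}, and its fusion forces that $\dot X$ contains none of her numbers.
\end{proof}

\subsection{Limit steps}

We use the standard facts on countable support iterations from \cite[Chapters III and VI]{pif}. In particular, such an iteration of proper bounding forcings is proper and bounding. We also need the following extension lemma. Let $\alpha<\beta$ belong to a countable elementary submodel $N$ containing the iteration, let $q$ be $(N,\PP_\alpha)$-generic, and let $q$ force that $\dot p\in\PP_\beta\cap N$ and $\dot p\rest\alpha\in G_\alpha$. Then some $(N,\PP_\beta)$-generic $q'$ with $q'\rest\alpha=q$ forces $\dot p\in G_\beta$.

\begin{thm}\label{limit}
Let $\F$ be selective, and let $\PP_\delta$ be a countable support iteration of proper bounding forcings of limit length $\delta$. If $\PP_\alpha$ preserves $\F$ for all $\alpha<\delta$, then so does $\PP_\delta$.
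\end{thm}

\begin{proof}
No new reals appear at limits of uncountable cofinality. So let $0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$, and write $G_n$ for $G_{\delta_n}$. Let $p$ force that $\dot X$ contains no $\F$-positive set from $V$.

In $V[G_n]$, consider the quotient $\PP_\delta/G_n=\{r\in\PP_\delta:r\rest\delta_n\in G_n\}$ and a condition $r\le p$ in it. Call a set $A$ \emph{$r$-avoidable} if for every $i$ some extension of $r$ in the quotient forces $A\cap i\cap\dot X=\emptyset$.
\medskip

\textbf{Claim.} In $V[G_n]$, some $A\in\F$ is $r$-avoidable.
\medskip

For $r'\le r$ in the quotient, consider the numbers which no extension of $r'$ forces out of $\dot X$. Their set belongs to $V[G_n]$ and contains no positive set from $V$. As $\PP_{\delta_n}$ preserves $\F$, it is disjoint from a member of $\F$.

So in the one-filter game for the filter generated by $\F$, Adam can build a decreasing sequence below $r$. In each round he offers the numbers which can be forced out of $\dot X$ below his current condition, and then he forces out the one chosen by Eve. A play won by Eve proves the claim.
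\medskip

Let $N$ be a countable elementary submodel containing all the relevant objects, and let $A_0\in\F\cap N$ be $p$-avoidable in $V$. Choose $Z\in\F$ such that $Z\subseteq A_0$, $Z$ is almost contained in every member of $\F\cap N$, and $Z$ is $h$-sparse for some $h$ eventually dominating $N\cap\omega^\omega$. Then for every $f\in N\cap\omega^\omega$ there are infinitely many $i$ with $Z\cap[i,f(i))=\emptyset$.

We construct $(N,\PP_{\delta_n})$-generic conditions $q_n$ with $q_{n+1}\rest\delta_n=q_n$, and $\PP_{\delta_n}$-names for $p_n$ and $A_n$, starting with $p_0=p$. We require that $q_n$ forces the following:
\begin{itemize}
\item[(a)] $p_n\in N\cap(\PP_\delta/G_n)$, and $p_n\le p_{n-1}$ if $n>0$;
\item[(b)] $p_n$ forces $Z\cap n\cap\dot X=\emptyset$;
\item[(c)] $Z\subseteq A_n\in\F\cap N$, and $A_n$ is $p_n$-avoidable in $V[G_n]$.
\end{itemize}

Suppose that $q_n\in G_n$, and work in $N[G_n]$. For every $i$ choose $r_i\le p_n$ in $\PP_\delta/G_n$ forcing $A_n\cap i\cap\dot X=\emptyset$. By the claim, after strengthening $r_i\rest\delta_{n+1}$ we may assume that it forces a particular $B_i\in\F$ to be $r_i$-avoidable in $V[G_{n+1}]$.

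Since $\PP_{\delta_n}$ is proper and bounding, there are $B\in\F$ and an increasing $f\in V$ such that $B\setminus f(i)\subseteq B_i$ for all $i$. As $q_n$ is generic, $B$, $f$ and each individual $r_i$ and $B_i$ belong to $N$. In $V[G_n]$ choose $i>n$ such that $Z\setminus i\subseteq B$ and $Z\cap[i,f(i))=\emptyset$. Put
\[ p_{n+1}=r_i,\qquad A_{n+1}=(A_n\cap i)\cup B_i. \]
Then $Z\subseteq A_{n+1}$. The extension lemma gives $q_{n+1}$ forcing $p_{n+1}\rest\delta_{n+1}\in G_{n+1}$, and (a)--(c) hold for $n+1$.

By (a), the condition $q=\bigcup_nq_n$ forces that all initial segments of every $p_n$ are in the generic filter, and hence that every $p_n$ is. So $q$ forces that $p$ is in the generic filter and that $Z\cap\dot X=\emptyset$.
\end{proof}

\section{A model with a prescribed P-algebra}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{exists}, fix a selective filter $\F$ with $\A_\F=\A$. Let $\F_\alpha$ be the filter generated by $\F$ in $V[G_\alpha]$. We define a countable support iteration of length $\omega_2$. If $\alpha\in E$ and the $\alpha$th term of the diamond sequence codes a $\PP_\alpha$-name whose value is an $\F_\alpha$-admissible filter $\G$, then we force with $\Q(\G)$. Otherwise we force trivially.

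The iterands are proper and bounding by Proposition \ref{proper}, and they have size at most $\mathfrak c$. So $\mathsf{CH}$ holds in the intermediate models, and $\PP_{\omega_2}$ is proper, bounding and $\omega_2$-cc. By Theorems \ref{step} and \ref{limit} it preserves $\F$.

Put $\bar\F=\F_{\omega_2}$. This is a P-filter, and $\A$ is dense in $\A_{\bar\F}$. If $\A$ is $\sigma$-linked in $V$, then it remains so. If $\A$ comes from a Suslin tree, then the tree remains Suslin. Here we use Proposition \ref{proper} and Miyamoto's theorem \cite{miy} that the preservation of a Suslin tree passes to limits of countable support iterations of proper forcings. In both cases $\bar\F$ is ccc, and $\A_{\bar\F}=\bar\A$ by Lemma \ref{basic}(1). This proves (1).
\medskip

\textbf{Claim.} In the final model no ccc P-filter is $\bar\F$-admissible.
\medskip

Suppose that $\G$ is such a filter. In case (II) fix $\pi$ and $D$ with $\pi(\G)=\pi(\bar\F)|D$. Being a P-filter, not being nearly coherent with $\bar\F$, and not being separated along $\pi$ all have the same form: for every real there is a real witness, and checking the witness involves only membership in $\G$ and $\bar\F$.

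We now use the usual reflection and guessing argument, as in \cite{bs} or \cite{bcm}. For all $\alpha\in E$ in some club, the trace $\G_\alpha=\G\cap V[G_\alpha]$ belongs to $V[G_\alpha]$, and this model contains the parameters and the witnesses for its own reals. So $\G_\alpha$ is $\F_\alpha$-admissible there. At some such $\alpha$ the diamond sequence guesses a name for $\G_\alpha$, and we have forced with $\Q(\G_\alpha)$. By Theorem \ref{kill} no ccc P-filter of the final model extends $\G_\alpha$, a contradiction.
\medskip

Now let $\G$ be any ccc P-filter of the final model. By the claim it is nearly coherent with $\bar\F$. By Lemma \ref{basic}(4) there are $\pi$, $B$ and $D$ such that
\begin{equation}\label{image}
\pi(\G|B)=\pi(\bar\F)|D.
\end{equation}
The quotient algebra of this filter is isomorphic to the part of $\bar\A$ below a nonzero element, and it is a complete subalgebra of $\A_{\G|B}$. By the claim again, $\G|B$ is separated along $\pi$. So Theorem \ref{sep} gives a nonzero element of $\A_\G$ which forces the statement in (2).

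The same applies to every restriction of $\G$. Hence such elements are dense, and (2) follows.

If $\A=\{0,1\}$, then the filter in \eqref{image} is an ultrafilter. By Theorem \ref{sep}, densely many elements of $\A_\G$ have a Maharam algebra below them. Take a maximal antichain of such elements. It is countable, and a weighted sum of the submeasures proves (3).
\end{proof}

\section{Models with and without P-measures}

The assumptions of Theorem \ref{main} hold in $L$, which also contains a Suslin tree. We apply the theorem to three algebras.

\begin{thm}\label{cohen}
It is consistent that the Gleason space of the Cantor set embeds in $\omega^*$ as a P-set and there is no P-measure.
\end{thm}

\begin{proof}
Let $\A$ be the Cohen algebra. It has a countable atomless dense subalgebra, so $\bar\A$ is the Cohen algebra of the extension. Its Stone space is the Gleason space of the Cantor set. Every P-algebra adds a Cohen real, so none is a measure algebra.
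\end{proof}

\begin{thm}\label{suslin}
It is consistent that there is a ccc P-set but no P$_0$-measure.
\end{thm}

\begin{proof}
Let $\A$ come from a Suslin tree $T$. In the extension $T$ is Suslin, and every P-algebra adds an uncountable branch to it. An algebra with a strictly positive finitely additive measure has the Knaster property, so it preserves Suslin trees. Thus $\F_\mu$ is never a P-filter.
\end{proof}

For the remaining results, recall that an atomless $\sigma$-centered complete algebra is not bounding. Indeed, cover its nonzero elements by ultrafilters $U_i$, and choose a maximal antichain disjoint from each $U_i$. No nonzero element can meet only finitely many members of each of these antichains.

\begin{thm}\label{trivial}
It is consistent that there is a P-point, every P-algebra is a Maharam algebra, and every separable P-set has an isolated point.
\end{thm}

\begin{proof}
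Take $\A=\{0,1\}$. Every P-algebra is then bounding, so the remark above applies.
\end{proof}

Finally we add random reals, as in \cite{bcm}. Let $\mathbb B$ be the measure algebra of $2^\kappa$ for an infinite $\kappa$, with measure $\lambda$. Borodulin-Nadzieja and Sobota \cite{bsob} proved that if $\U$ is a P-point, then Solovay's formula
\[ \int_c\dot\mu(\dot X)\,d\lambda=\lim_{n\to\U}\lambda(c\wedge\llbracket n\in\dot X\rrbracket),\qquad c\in\mathbb B, \]
defines a $\mathbb B$-name $\dot\mu$ for an atomless P-measure.

\begin{thm}\label{random}
It is consistent, with arbitrarily large continuum, that there is a P-measure but no separable P-set.
\end{thm}

\begin{proof}
Force with $\mathbb B$ over the model of Theorem \ref{trivial}. There is a P-measure by the result just quoted. Let $b$ force that $\dot\G$ is a ccc P-filter. We show that some extension of $b$ forces that its algebra is not $\sigma$-centered.

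Put $\G_0=\{X:b\Vdash X\in\dot\G\}$. Since $\mathbb B$ is ccc and bounding, $\G_0$ is a P-filter. It is also ccc. Otherwise take an uncountable antichain in $\A_{\G_0}$, and for each of its members a condition below $b$ forcing it to be $\dot\G$-positive. Some condition forces uncountably many of these conditions into the generic filter, a contradiction.

By \eqref{image} there are $\pi$ and a $\G_0$-positive $B$ such that $\U=\pi(\G_0|B)$ is a selective ultrafilter. Choose $b'\le b$ forcing that $B$ is $\dot\G$-positive. Below $b'$, the ccc P-filter $\HH=\pi(\G|B)$ extends $\U$.

Let $\dot\mu$ be the name defined from $\U$, and suppose that $c\Vdash\dot\mu(\dot X)=0$. The numbers $\lambda(c\wedge\llbracket n\in\dot X\rrbracket)$ tend to $0$ along $\U$. By selectivity they are summable on some $Z\in\U$, and so $c$ forces that $Z\cap\dot X$ is finite. Hence $\HH\supseteq\F_\mu$.

By Lemma \ref{basic}(2), $\HH$ is a restriction of $\F_\mu$. Thus $\A_\HH$ is an atomless measure algebra, and it is not $\sigma$-centered. It embeds in $\A_{\G|B}$, so $\A_\G$ is not $\sigma$-centered either.
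\end{proof}

\begin{proof}[Proof of Theorem \ref{diagram}]
If $\{\U_i:i\in\omega\}$ is dense in a P-set, then $\sum_i2^{-i-1}\delta_{\U_i}$ is a P$_0$-measure. The other displayed implications are immediate.

Theorems \ref{cohen}, \ref{suslin}, \ref{trivial} and \ref{random} refute (G)$\Rightarrow$(M), (C)$\Rightarrow$(M$_0$), (P)$\Rightarrow$(G) and (M)$\Rightarrow$(S), respectively. Every implication which is not a composition of the displayed ones would yield, together with them, one of these four.
\end{proof}

We close with two questions. By Talagrand's theorem \cite{tal} a Maharam algebra need not carry a measure. So Theorem \ref{trivial} leaves a gap between what a P-point is known to provide and what we can exclude.

\begin{prob}
Is it consistent that there is a P-point and every ccc P-set is the support of a P-measure?
\end{prob}

Every ccc P-filter is non-meager. The chain condition is essential in Theorem \ref{kill}, and in all our models $\mathfrak d=\omega_1$, so they contain non-meager P-filters. The following question from \cite{jmps} therefore remains untouched.

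\begin{prob}
Does $\mathsf{ZFC}$ prove that there is a non-meager P-filter?
\end{prob}

\end{document}
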